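\documentclass[twoside,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Conj}{c}
\DeclareMathOperator{\ev}{ev}
\newcommand{\oev}{\overline{\ev}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\BM}{\mathrm{BM}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\RP{\mathbb{RP}}
\def\Circ{\mathbb{S}}
\def\TT{\mathcal{T}}
\def\wt{\widetilde}

\newtheorem{main}{Theorem}
\newtheorem{coro}[main]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
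\numberwithin{equation}{section}

\begin{document}

\title[Real Components and Unramified Invariants]
{Real Components and Unramified Invariants: the Threshold at Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{real algebraic varieties, unramified cohomology, Witt ring, signature,
Steenrod squares, real $K$-theory}
\subjclass[2020]{Primary: 14P25; Secondary: 11E81, 14F43, 19L47}

\begin{abstract}
The connected components of the real locus of a smooth projective variety of
dimension $d$ are separated by unramified mod $2$ cohomology classes of degree $d$,
and the cokernel of the signature on the unramified Witt ring is killed by $2^d$.
Benoist and Lerbet showed that both bounds are optimal for $d\le 4$ and asked about
$d\ge 5$. We prove that each bound is optimal if and only if $d\le 5$. The example
in dimension five is the product of an elliptic curve and a Godeaux--Serre fourfold,
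and the obstruction comes from real $K$-theory. In higher dimensions we construct
separating classes from immersions of the real locus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents


\section{Introduction}


\subsection{Background and Earlier Work}

This paper concerns the algebraic invariants that distinguish the connected
components of the real locus of a smooth projective real variety $X$ of dimension
$d$. There are two classical sources of such invariants. L.~Mah\'e \cite{mahe},
answering a question of M.~Knebusch, separated the components by signatures of
quadratic forms. J.-L.~Colliot-Th\'el\`ene and R.~Parimala \cite{ctp} separated them
by unramified cohomology classes of any degree larger than $d$.

Both results have quantitative versions. By a theorem of V.~Krasnov and J.~van Hamel,
classes of degree $d$ suffice (see \cite[Theorem 1.1]{bl}). By a theorem of S.~Lerbet,
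every locally constant function $X(\RR)\to 2^d\ZZ$ is the signature of an unramified
form (see \cite[Theorem 1.5]{bl}). Recently, O.~Benoist and S.~Lerbet
\cite[Theorems 1.3 and 1.6]{bl} proved that neither bound can be improved for
$d\le 4$, and left all higher dimensions open. We settle these remaining cases.


\subsection{Framework: Evaluation Maps and Signatures}

Let $G$ be the Galois group of $\CC/\RR$ and $M$ a $G$-module. The \emph{unramified
cohomology} $H^j_\nr(X,M)$ is the group of global sections of the Zariski sheaf
associated with $U\mapsto H^j_G(U(\CC),M)$. The \emph{unramified Witt ring}
$W_\nr(X)$ is obtained in the same way from $U\mapsto W(U)$. Restriction to real
points defines homomorphisms
\begin{align*}
\oev^j_X&: H^j_\nr(X,\FF_2)\to H^0(X(\RR),\FF_2),\\
\ev^j_X&: H^j_\nr(X,\ZZ(j))\to H^0(X(\RR),\FF_2)\qquad (j\ge1),\\
\sign_X&: W_\nr(X)\to H^0(X(\RR),\ZZ).
\end{align*}
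The image of $\ev^j_X$ is contained in that of $\oev^j_X$. The bounds recalled above
say that $\oev^d_X$ is surjective and that $2^d$ kills the cokernel of $\sign_X$.

For each $d\ge5$, Benoist and Lerbet ask whether $\oev^{d-1}_X$ can fail to be
surjective \cite[Question 1.4 (ii)]{bl}, and whether the cokernel of $\sign_X$ can
fail to be killed by $2^{d-1}$ \cite[Question 1.8]{bl}. They point to abelian
varieties as candidates for the first question. Their criteria for non-surjectivity
apply to classes of degree at most three.


\subsection{Main Results}

The two questions have the same answer, which changes between dimensions five and
six.

\begin{main}
\label{threshold}
For an integer $d\ge1$, the following conditions are equivalent:
\begin{itemize}
\item[ 1)] There exists a smooth projective real variety $X$ of dimension $d$ such
that $\oev^{d-1}_X$ is not surjective.
\item[ 2)] There exists a smooth projective real variety $X$ of dimension $d$ such
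that the cokernel of $\sign_X$ is not killed by $2^{d-1}$.
\item[ 3)] $d\le 5$.
\end{itemize}
\end{main}

The central case is $d=5$, where one has to obstruct unramified classes of degree
four. In Section \ref{construction} we construct a fourfold $Y$ over $\QQ$, the
quotient of a complete intersection by a free involution, whose real locus consists
of two copies $Y_0$, $Y_1$ of $\RP^4$. We prove:

\begin{main}
\label{fivefold}
Let $E$ be the elliptic curve $y^2=t(t-1)(t-\lambda)$, where $0<\lambda<1$ is
transcendental. Let $E_0$ be a component of $E(\RR)$, and set $X=E\times Y$ and
$F=E_0\times Y_0$. Then:
\begin{itemize}
\item[ 1)] The characteristic function $\mathbf 1_F$ is not in the image of
$\oev^4_X$.
\item[ 2)] The function $16\cdot\mathbf 1_F$ is not in the image of $\sign_X$.
\end{itemize}
\end{main}

In both items, a separating invariant would produce an algebraic vector bundle whose
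class in topological $K$-theory has a nonzero component in $K^1(E)\otimes K^1(Y)$. A
degeneration of $E$ excludes such bundles. This last step is a $K$-theoretic version
of the argument of Benoist and J.~C.~Ottem \cite{bo} on products with a very general
elliptic curve; see also \cite{ct}, which builds on an argument of O.~Gabber.

The negative answer for $d\ge6$ is deduced from the following bound.

\begin{main}
\label{upper}
Let $X$ be a smooth projective real variety of dimension $d\ge2$, and let $F$ be a
connected component of $X(\RR)$ that admits an immersion in $\RR^{d+e}$, where
$e\ge1$. If $2^r\ge 2d+e-1$, then $\mathbf 1_F$ is in the image of $\ev_X^{r+1}$,
and $2^{r+1}\cdot\mathbf 1_F$ is in the image of $\sign_X$.
\end{main}

Its proof combines Scharlau's norm principle with the Artin--Mazur description of
Nash functions \cite{am}. As a further application, we answer a third question of
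Benoist and Lerbet \cite[Question 1.4 (i)]{bl} in all dimensions but one.

\begin{coro}
\label{integral}
Let $X$ be a smooth projective real variety of dimension $d$. Then $\ev^d_X$ is
surjective if $d\ge5$, or if $d=4$ and $X(\RR)$ immerses in $\RR^5$.
\end{coro}

The second case includes the product of an Enriques surface and an abelian surface,
which is the candidate proposed in \cite{bl} for $d=4$. We do not know whether
$\ev^4_X$ is surjective for all fourfolds.

\medskip
\noindent{\bf Notations and conventions:}
\begin{itemize}
\item[1)] Real varieties are reduced separated schemes of finite type over $\RR$. An
irreducible real variety need not be geometrically irreducible. Complex conjugation is
denoted by $\Conj$, and we write $\bar X=X(\CC)/G$.
\item[2)] Homology, cohomology and topological $K$-groups of a variety are those of
its set of complex points. The default coefficients are $\FF_2$, and $H^\BM_*$ stands
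for Borel--Moore homology. The homological Bockstein, adjoint to $\Sq^1$, is denoted
by $\beta$.
\item[3)] We denote by $\omega$ the generator of $H^1(G,\ZZ(1))$, as well as its
reduction mod $2$ and their pull-backs. The sign representation of $G$ is denoted by
$\varepsilon$.
\item[4)] The fundamental class of a compact complex manifold $S$ in complex
$K$-homology is denoted by $[S]_K\in K_0(S)$.
\end{itemize}


\section{An obstruction in degree four}
\label{obstruction}


\subsection{Unramified classes and the quotient by conjugation}

If $S$ is an irreducible smooth projective real surface, then $\bar S$ is a closed
connected oriented $4$-manifold, and the projection $S(\CC)\to\bar S$ has degree two.
A morphism $f:S\to X$ induces a map $\bar f:\bar S\to \bar X$.

\begin{prop}
\label{bockstein}
Let $X$ be a smooth projective real variety of dimension five and $F$ a component of
$X(\RR)$. If $\mathbf 1_F$ is in the image of $\oev^4_X$, then there exist
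irreducible smooth projective real surfaces $S_i$ and morphisms $f_i:S_i\to X$ such
that
$$
\beta[F]=\sum_i\bar f_{i*}[\bar S_i]\quad\text{in } H_4(\bar X).
$$
\end{prop}

\begin{proof}
The residues of an unramified class vanish. Hence, by the Gysin sequence, there exist
a closed subvariety $Z\subset X$ of pure dimension three and a class
$\alpha\in H^4_G(U)$, where $U=X\setminus Z$, whose values at the points of $U(\RR)$
are given by $\mathbf 1_F$.

We first show that $[F]$ comes from $H_5(\bar Z)$. The space
$W=\bar U\setminus U(\RR)$ is a $10$-manifold, and $\alpha$ restricts to a class in
$H^4(W)\cong H_6^\BM(W)$. Consider the exact sequence
$$
H_6^\BM(W)\xrightarrow{\ \partial\ }H_5^\BM(U(\RR))\to H_5^\BM(\bar U).
$$
Near a point $p\in U(\RR)$, the space $\bar U$ is the product of $\RR^5$ and the open
cone over $\RP^4$, and $\alpha$ is equal to $\mathbf 1_F(p)\,\omega^4$. The class
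$\omega^4$ is dual to the product of $\RR^5$ and a ray of the cone. Therefore
$\partial\alpha=[F\cap U]$. It follows that $[F]$ restricts to zero in
$H_5^\BM(\bar U)$, and so it is the image of a class $\zeta\in H_5(\bar Z)$.

Next, let $Z'\subseteq Z$ be a smooth dense open subset. The locus $Z'(\RR)$, if
nonempty, has dimension three and codimension three in $Z'(\CC)$, and $\Conj$ reverses
the orientation of $Z'(\CC)$. Thus, for $\Lambda=\ZZ$ or $\FF_2$, we have natural
isomorphisms
\begin{align*}
H_5^\BM(\bar Z',\Lambda)&\cong H_5^\BM(\bar Z'\setminus Z'(\RR),\Lambda)\\
&\cong H^1_G(Z'(\CC)\setminus Z'(\RR),\Lambda(1))\cong H^1_G(Z',\Lambda(1)).
\end{align*}
The restriction of $\zeta$ corresponds to an \'etale double cover of $Z'$. After
shrinking $Z'$, this cover is given by the square root of an invertible function $h$.
Its class is the reduction of the class $(h)\in H^1_G(Z',\ZZ(1))$ defined by the
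exponential sequence. So $\zeta$ has an integral lift over $\bar Z'$, and
$\beta\zeta$ restricts to zero there.

Consequently, $\beta\zeta$ comes from $H_4(\bar T)$, where $T=Z\setminus Z'$ has
dimension at most two. If we remove from a two-dimensional irreducible component of
$T$ its real points and the singular points of $T$, its image in $\bar T$ becomes a
connected $4$-manifold. Hence $H_4(\bar T)$ is spanned by the images of the classes
$[\bar S_i]$, where the $S_i$ are resolutions of these components.
\end{proof}


\subsection{Real surfaces in $K$-homology}

Since $\RP^3$ is parallelizable, its top cell splits off stably. We fix a stable map
$s:S^3\to\RP^3$ of degree one.

\begin{lem}
\label{rp8}
In the group $\wt K_1(\RP^8)$, the image of the generator of $\wt K_1(\RP^1)$ has
order two, and the image under $s$ of the generator of $\wt K_1(S^3)$ has order four.
\end{lem}

\begin{proof}
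The Atiyah--Hirzebruch spectral sequence collapses, so the skeleton filtration of
$\wt K_1(\RP^8)$ has graded pieces $H_j(\RP^8,\ZZ)=\ZZ/2$ for $j=1,3,5,7$. This group
is dual to $\wt K^0(\RP^8)=\ZZ/16$ \cite[Theorem 7.3]{adams}, and hence is cyclic. The
two classes generate the first and the second graded piece, respectively.
\end{proof}

Because $S(\CC)\to\bar S$ has degree two, a class of order two carried by $\bar S$
cannot be detected by the fundamental class of $S(\CC)$ in homology. It can, however,
be detected in $K$-homology.

\begin{prop}
\label{ko}
Let $S$ be an irreducible smooth projective real surface, and let
$\varphi:\bar S\to\Sigma\RP^8$ be a continuous map such that $\varphi_*[\bar S]\ne0$
in $H_4(\Sigma\RP^8)$. Then the image of $[S]_K$ in $\wt K_0(\Sigma\RP^8)$ is
nonzero.
\end{prop}

\begin{proof}
The coefficient groups $KO_{-1}$, $KO_{-2}$, $KO_{-3}$ vanish, and $KO_{-4}=\ZZ$. So,
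for connected finite complexes $P$ of dimension at most four, the Atiyah--Hirzebruch
spectral sequence gives a natural isomorphism
\begin{equation}
\label{edge}
\wt{KO}_0(P)\cong H_4(P,\ZZ).
\end{equation}
Recall also that the complexification $\wt{KO}_0(S^4)\to\wt K_0(S^4)$ sends a
generator to twice a generator.

The image of $[S]_K$ in $K_0(\bar S)$ is represented by the operator
$\bar\partial+\bar\partial^*$ acting on the $(0,*)$-forms on $S(\CC)$. The antilinear
involution $\eta\mapsto\overline{\Conj^*\eta}$ commutes with this operator, with the
grading, and with multiplication by real functions on $\bar S$. Therefore the image of
$[S]_K$ is the complexification of a class $\kappa\in KO_0(\bar S)$. (This is the
push-forward of the fundamental class of $S$ in Atiyah's $KR$-theory \cite{atiyah}.)

Take a map $\bar S\to S^4$ of degree one. The composition $S(\CC)\to S^4$ has degree
two, so it sends $[S]_K$ to twice a generator of $\wt K_0(S^4)$. Hence $\kappa$ maps
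to a generator of $\wt{KO}_0(S^4)$. In other words, the reduced class of $\kappa$
corresponds to $\pm[\bar S]$ under (\ref{edge}).

By cellular approximation, we may assume that $\varphi$ takes values in the
$4$-skeleton $\Sigma\RP^3$. By hypothesis, $\varphi_*[\bar S]$ is an odd multiple of
the generator of $H_4(\Sigma\RP^3,\ZZ)$. By (\ref{edge}), the reduced class of
$\varphi_*\kappa$ is an odd multiple of the image under $\Sigma s$ of the generator of
$\wt{KO}_0(S^4)$. Its complexification is thus an odd multiple of twice the image of
the generator of $\wt K_0(S^4)$. This class is nonzero in $\wt K_0(\Sigma\RP^8)$ by
Lemma \ref{rp8}.
\end{proof}


\subsection{Products with a very general elliptic curve}

Let $E$ be the complex elliptic curve $y^2=t(t-1)(t-\lambda)$ with $0<\lambda<1$, and
let $Y$ be a smooth projective complex variety. By the K\"unneth formula,
$$
K^0(E\times Y)=\bigl(K^0(E)\otimes K^0(Y)\bigr)\oplus
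\mathrm{Hom}\bigl(H_1(E,\ZZ),K^{-1}(Y)\bigr).
$$
We denote by $\theta_V$ the second component of a class $V$. For a loop $\gamma$ in
$E$, the element $\theta_V(\gamma)$ is obtained by pulling $V$ back to
$S^1\times Y$. Every coherent sheaf on a smooth projective variety has a class in
topological $K$-theory, defined by a finite locally free resolution.

\begin{prop}[{\it cf.} \cite{bo,ct}]
\label{degeneration}
If $Y$ is defined over $\overline\QQ$ and $\lambda$ is transcendental, then
$\theta_V=0$ for every coherent sheaf $V$ on $E\times Y$.
\end{prop}

\begin{proof}
We may assume that $V$ is a vector bundle. It is defined over a finitely generated
$\overline\QQ$-subalgebra $R\subset\CC$ containing $\lambda$, $\lambda^{-1}$ and
$(1-\lambda)^{-1}$. The variety $\Spec(R\otimes_{\overline\QQ}\CC)$ is irreducible,
and $\lambda$ defines a nonconstant function on it. Choose an irreducible curve through
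the tautological point on which this function is nonconstant, and let $C$ be the smooth
projective model of this curve. We obtain a finite morphism $C\to\PP^1$ and a point
$o\in C$ above $\lambda$.

Let $\mathcal E\to C$ be a resolution of the pull-back of the Legendre pencil of plane
cubics, which is an isomorphism over the smooth locus of this pull-back. By
construction, $V$ extends to a bundle over a Zariski neighborhood of
$\mathcal E_o\times Y=E\times Y$, and hence to a coherent sheaf on
$\mathcal E\times Y$. Therefore $\theta_V(\gamma)=0$ for every loop $\gamma$ in $E$
that is null-homotopic in $\mathcal E$.

Let $\delta_0$ and $\delta_1$ be the preimages in $E$ of the segments $[0,\lambda]$
and $[\lambda,1]$ of the $t$-line. They form a basis of $H_1(E,\ZZ)$. The loop
$\delta_0$ is the vanishing cycle for the straight path from $\lambda$ to $0$ in the
parameter line. Lift this path to a path in $C$ starting at $o$. Along the lift,
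$\delta_0$ can be deformed to a loop in the smooth locus of the nodal cubic. The
normalization $\PP^1$ of this cubic maps to $\mathcal E$, so $\delta_0$ is
null-homotopic in $\mathcal E$. The same argument, with the path from $\lambda$ to
$1$, applies to $\delta_1$.
\end{proof}


\section{The example in dimension five}


\subsection{A real Godeaux--Serre fourfold}
\label{construction}

Let $[u_0:\dots:u_4:v_0:\dots:v_4]$ be coordinates on $\PP^9$, and let $\iota$ be the
involution $[u:v]\mapsto[u:-v]$. Its fixed locus is a union of two copies of $\PP^4$.
Write $q(v)=\sum v_j^2$, and consider the $\iota$-invariant equations
\begin{equation}
\label{equations}
u_0u_1=u_0u_2=u_0u_3=u_0u_4=0,\qquad
\bigl(q(v)-u_0^2\bigr)\bigl(q(v)-4u_0^2\bigr)+\sum_{j=1}^4u_j^4=0.
\end{equation}
The last equation has no real solution with $u_0=0$. So the real solutions of
(\ref{equations}) form the two spheres $q(v)=1$ and $q(v)=4$ in the affine space
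$u=(1,0,0,0,0)$, and the equations are transverse along them. The fixed points of
$\iota\circ\Conj$ are the points with $u$ real and $v$ imaginary, and the quartic in
(\ref{equations}) does not vanish at any of them.

The invariant forms of a given positive even degree have no base points. By Bertini's
theorem, a general small perturbation of (\ref{equations}) by invariant forms with
rational coefficients defines a smooth complete intersection $\wt Y$ of dimension
four on which $\iota$ acts freely. We set $Y=\wt Y/\iota$.

Since the perturbation is small, $\iota\circ\Conj$ has no fixed points in $\wt Y$, and
$\wt Y(\RR)$ is $\iota$-equivariantly isotopic in $\RP^9$ to the union of the two
spheres. Hence
$$
Y(\RR)=Y_0\sqcup Y_1,\qquad Y_0\cong Y_1\cong\RP^4.
$$
We identify $Y_0$ with $Y_1$ using the isotopy and radial projection. Moreover,
$\iota$ acts freely on $\wt Y(\CC)/G$. We denote by $x\in H^1(\bar Y)$ the class of
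the resulting double cover of $\bar Y$, and use the same letter for its pull-backs.
It restricts to the generator of $H^1(Y_i)$ for $i=0,1$.

\begin{lem}
\label{lefschetz}
The variety $Y$ has the following properties:
\begin{itemize}
\item[ 1)] $H^3(Y,\ZZ)=0$.
\item[ 2)] For $j\le3$, the restrictions $H^j_G(Y)\to H^j_G(Y_0)$ and
$H^j_G(Y)\to H^j_G(Y_1)$ coincide. They are injective for $j\le1$.
\end{itemize}
\end{lem}

\begin{proof}
By the Lefschetz theorem, the pair $(\PP^9,\wt Y)$ is $4$-connected. The same then
holds for its Borel constructions with respect to $\langle\iota\rangle$ and
$\langle\iota\rangle\times G$. Thus
$H^3(Y,\ZZ)=H^3_{\langle\iota\rangle}(\PP^9,\ZZ)$, which vanishes by the projective
bundle formula. Similarly, $H^j_G(Y)=H^j_{\langle\iota\rangle\times G}(\PP^9)$ for
$j\le3$, and the inclusions of the two spheres in $\PP^9$ are equivariantly homotopic.
Finally, $H^1_G(Y)$ is spanned by $\omega$ and $x$, which are independent in
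$H^1_G(Y_i)$.
\end{proof}

From now on, $E$, $X$ and $F$ are as in Theorem \ref{fivefold}. As a $G$-space,
$E(\CC)$ is the product $S^1\times\Gamma$ of a circle with trivial action and a circle
$\Gamma$ on which $G$ acts by a reflection. We denote the fixed points of $\Gamma$ by
$p_0$ and $p_1$, so that $E_0=S^1\times\{p_0\}$. Let $b\in H^1(\bar E)$ be the
pull-back of the generator of $H^1(S^1)$.


\subsection{Unramified cohomology - Proof of Theorem \ref{fivefold}, item 1)}

Assume that $\mathbf 1_F$ is in the image of $\oev^4_X$. Since $b^2=0$, we have
$\Sq^1(bx^3)=bx^4$ in $H^5(\bar X)$, and so
$$
\langle bx^3,\beta[F]\rangle=\langle bx^4,[S^1\times\RP^4]\rangle=1.
$$
By Proposition \ref{bockstein}, there exist an irreducible smooth projective real
surface $S$ and a morphism $f:S\to X$ with
$\langle bx^3,\bar f_*[\bar S]\rangle=1$.

The class $x$ is induced by a map $\bar Y\to\RP^8$. Consider the composition
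$$
\varphi:\bar X\to\bar E\times\bar Y\to S^1\times\RP^8\to S^1\wedge\RP^8=\Sigma\RP^8.
$$
It pulls the generator of $H^4(\Sigma\RP^8)$ back to $bx^3$. By Proposition \ref{ko},
the image of $f_*[S]_K$ in $\wt K_0(\Sigma\RP^8)$ is nonzero.

On the other hand, by the Riemann--Roch theorem in topological $K$-theory \cite{bfm},
the class $f_*[S]_K\in K_0(X)$ is Poincar\'e dual to
$\sum_j(-1)^j[R^jf_*\mathcal O_S]$. Since $[X]_K=[E]_K\times[Y]_K$, Proposition
\ref{degeneration} shows that it lies in $K_0(E)\otimes K_0(Y)$. Its image in
$K_0(S^1\times\RP^8)$ therefore lies in $K_0(S^1)\otimes K_0(\RP^8)$. As
$\wt K_0(S^1)=0$, this subgroup maps to zero in $\wt K_0(S^1\wedge\RP^8)$. This is a
contradiction.
\qed


\subsection{Signatures - Proof of Theorem \ref{fivefold}, item 2)}

An unramified form with signature divisible by $16$ need not lie in the fourth power
of the fundamental ideal, so item 2) requires a separate argument. We use the
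integration formula in equivariant cohomology \cite[Section 5.3]{ap}; compare
Kalinin's duality, recalled in \cite[Proposition 2.6]{kr}. The normal bundle of $Y_i$
in $Y(\CC)$ is $T\RP^4\otimes\varepsilon$, whose equivariant Euler class is
$(\omega+x)^5/\omega$. So, for $y\in H^8_G(Y)$ with image $y'\in H^8(Y)$, the formula
reads
\begin{equation}
\label{integration}
\langle y',[Y]\rangle=\sum_{i=0,1}
\Bigl\langle \frac{\omega\cdot y|_{Y_i}}{(\omega+x)^5},[Y_i]\Bigr\rangle .
\end{equation}

\begin{prop}
\label{trace16}
Let $\xi\in KO_G(\Gamma\times Y)$ be a class that vanishes on $\{p_1\}\times Y$.
Assume that the trace of $\Conj$ on its fibers is $-16$ over $\{p_0\}\times Y_0$ and
$0$ over $\{p_0\}\times Y_1$. Then the complexification of the underlying
non-equivariant class is nonzero in $K^0(\Gamma\times Y)$.
\end{prop}

\begin{proof}
Let $L$ be the real line bundle on $\bar Y$ with $w_1(L)=x$, viewed as an equivariant
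bundle on $Y(\CC)$. The group $KO(Y_i)$ is generated by $1$ and $L$
\cite[Theorem 7.4]{adams}. Since $\Gamma$ is connected, $\xi$ is non-equivariantly
zero on $\{p_0\}\times Y$. Hence there exist integers $k_0,k_1$ such that
$$
\xi|_{\{p_0\}\times Y_0}=(\varepsilon-1)\bigl(8+k_0(L-1)\bigr),\qquad
\xi|_{\{p_0\}\times Y_1}=k_1(\varepsilon-1)(L-1).
$$
Let $A$ be the equivariant M\"obius bundle on $\Gamma$ whose fiber is $\varepsilon$
at $p_0$ and is trivial at $p_1$. Its complexification is non-equivariantly trivial.
Subtracting $k_1(A-1)(L-1)$ from $\xi$ therefore changes neither the hypothesis nor
the conclusion, and we may assume that $k_1=0$.

Put $a=w_1(A)\in H^1_G(\Gamma)$. This class restricts to $\omega$ at $p_0$ and to $0$
at $p_1$. By the Leray--Hirsch theorem, the equivariant Stiefel--Whitney classes of
$\xi$ have the form
$$
w_{j+1}(\xi)=a\,z_j,\qquad z_j\in H^j_G(Y),\quad j\ge0.
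$$
We have $z_j|_{Y_1}=0$ for all $j$, while
\begin{equation}
\label{sw}
1+\omega\sum_{j}z_j|_{Y_0}=(1+\omega)^8\,\Theta^{k_0},\qquad
\Theta=\frac{1+\omega+x}{(1+\omega)(1+x)}=1+\omega x+\cdots.
\end{equation}
By Lemma \ref{lefschetz}, we get $z_0=z_1=0$ and $z_j|_{Y_0}=0$ for $j\le3$. Comparing
the terms of degrees two and four in (\ref{sw}), we see that $4$ divides $k_0$. The
terms of degree eight then give
$$
z_7|_{Y_0}=\omega^7+\tfrac{k_0}{4}\,\omega^3x^4.
$$
We apply (\ref{integration}) to $y=xz_7$. Since $x^5=0$ on $Y_0$, the image
$z_7'\in H^7(Y)$ of $z_7$ satisfies
\begin{equation}
\label{odd}
\langle xz_7',[Y]\rangle=
\Bigl\langle\frac{x\,\omega^8}{(\omega+x)^5},[\RP^4]\Bigr\rangle
=\binom73=1\quad\text{in }\FF_2.
\end{equation}

We now forget the action of $G$. The class $\xi$ becomes an element $\xi'$ of
$\wt{KO}(\Sigma Y_+)$, which is a direct summand of $KO(\Gamma\times Y)$. We have
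$w_1(\xi')=w_2(\xi')=0$, and $H^4(\Sigma Y_+,\ZZ)=0$ by Lemma \ref{lefschetz}. So
$\xi'$ lifts to the $7$-connected cover $BO\langle8\rangle$. Let
$$
\nu\in H^8(\Sigma Y_+,\pi_8BO)=H^7(Y,\ZZ)
$$
be the pull-back of the fundamental class. The generator of $\pi_8BO$ has $w_8\ne0$,
so $\nu$ reduces to $z'_7$. By (\ref{odd}), $\nu$ is Poincar\'e dual to an embedded
oriented circle $\ell\subset Y(\CC)$ with $\langle x,[\ell]\rangle=1$.

The map $\pi_8BO\to\pi_8BU$ is an isomorphism, and maps from a $9$-dimensional
complex to $BU\langle8\rangle$ are classified by their class in $H^8(\,\cdot\,,\ZZ)$.
Hence, up to sign, $\xi'\otimes\CC\in K^{-1}(Y)$ is the image of the Thom class of the
normal bundle of $\ell$. Its Poincar\'e dual is the class of $\ell$ in $K_1(Y)$. This
class has nonzero image in $\wt K_1(\RP^8)$ by Lemma \ref{rp8}.
\end{proof}

Assume now that some $\phi\in W_\nr(X)$ has signature $-16\cdot\mathbf 1_F$. For a
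regular separated noetherian scheme of dimension at most four in which $2$ is
invertible, the map $W\to W_\nr$ is surjective \cite[Section 10]{bw-gersten}. We apply
this to the generic fiber $Y_{\RR(E)}$ of $X\to E$. It follows that $\phi$ is
generically represented by a vector bundle $V$ with a nondegenerate quadratic form on
$E^\circ\times Y$, for some dense open subset $E^\circ\subseteq E$.

A $\Conj$-equivariant reduction of the structure group of $V$ to the compact
orthogonal group gives a $G$-equivariant real vector bundle $V'$ on
$(E^\circ\times Y)(\CC)$. Its complexification is the topological bundle underlying
$V$, and the trace of $\Conj$ on its fiber at a real point is the signature of $V$ at
that point (see \cite{ksw}).

Choose a circle $\{*\}\times\Gamma$ contained in $E^\circ(\CC)$. Let $\xi$ be the
difference between $V'|_{\Gamma\times Y}$ and the pull-back of
$V'|_{\{p_1\}\times Y}$. Proposition \ref{trace16} applies to $\xi$. Extending $V$ to
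a coherent sheaf on $E\times Y$, we obtain $\theta_V(\Gamma)\ne0$. This contradicts
Proposition \ref{degeneration}.
\qed


\section{Norms and sums of squares}
\label{squares}

Let $\Circ=\PP^1\setminus\{t^2+1=0\}$ be the real affine circle, and let
$T^n=\Circ^n(\RR)=(\RP^1)^n$. The coordinate ring $\TT_n$ of $\Circ^n$ is the ring of
real trigonometric polynomials in $n$ variables. Its fraction field is
$k_n=\RR(t_1,\dots,t_n)$. We call $c\in\TT_n$ \emph{positive} if $c>0$ at every point
of $T^n$. A complex-valued function $\psi$ on a $\Conj$-invariant set is called
\emph{equivariant} if $\psi\circ\Conj=\overline\psi$.


\subsection{Descent from Nash functions}

\begin{lem}
\label{approx}
Let $c_0\in\TT_n$ be positive, and let $B$ be a finite $\TT_n[1/c_0]$-algebra. Let $K$
be the set of complex points of $\Spec B$ that lie above $T^n$. Then $K$ is compact,
and every continuous equivariant function on $K$ is a uniform limit of elements of
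$B$.
\end{lem}

\begin{proof}
The map $K\to T^n$ is proper and has finite fibers. On each fiber, the given function
agrees with an element of $B\otimes\CC$, which is then close to it on the nearby
fibers. We glue finitely many such elements by a partition of unity on $T^n$, and
approximate the partition of unity by trigonometric polynomials. Averaging over $G$
gives an element of $B$.
\end{proof}

By a \emph{Nash extension} of $k_n$ we mean a subfield of the fraction field of the
ring of real analytic functions on $T^n$ that is a finite extension of $k_n$.

\begin{lem}
\label{norm}
If $k'$ is a Nash extension of $k_n$, then there exists $\gamma\in k'$ such that
$-N_{k'/k_n}(\gamma)$ is a positive element of $\TT_n$.
\end{lem}

\begin{proof}
Let $B$ be the integral closure of $\TT_n$ in $k'$, and let $K$ be as in Lemma
\ref{approx}. The rings of germs of real analytic functions are integrally closed, so
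the elements of $B$ are analytic on $T^n$. Evaluating them defines a section
$\tau:T^n\to K$ whose image consists of real points.

We argue as in \cite{am}. Locally, $\tau$ extends to a holomorphic section of
$(\Spec B)(\CC)\to\Circ^n(\CC)$, and the image of this section is an analytic set of
dimension $n$. Since $(\Spec B)(\CC)$ is normal, it is locally irreducible, and so
this image is open. Therefore $\tau(T^n)$ is open and closed in $K$.

By Lemma \ref{approx}, there exists $\gamma\in B$ with $|\gamma+1|<\frac12$ on
$\tau(T^n)$ and $|\gamma-1|<\frac12$ on the rest of $K$. Its norm belongs to $\TT_n$.
At a general point of $T^n$, the norm is the product of the values of $\gamma$ on the
fiber. All these values have modulus at least $\frac12$. Exactly one of those taken at
real points is negative, and the remaining ones come in conjugate pairs. So
$N_{k'/k_n}(\gamma)\le-2^{-[k':k_n]}$ on a dense subset of $T^n$, and hence
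everywhere.
\end{proof}

\begin{cor}
\label{descent}
Let $\Lambda$ be a field containing $k_n$, and let $k'$ be a Nash extension of $k_n$.
If a Pfister form $\phi$ over $\Lambda$ is isotropic over every factor of
$\Lambda\otimes_{k_n}k'$, then $\phi$ represents $-c$ for some positive $c\in\TT_n$.
\end{cor}

\begin{proof}
Over every factor, $\phi$ is hyperbolic, and so the element $\gamma$ of Lemma
\ref{norm} is a similarity factor of $\phi$. By Scharlau's norm principle
\cite[Section VII.4]{lam}, the norm of a similarity factor from a finite extension is
a similarity factor. The similarity factors of a Pfister form are represented by it.
\end{proof}


\subsection{Two applications}

We say that a field is \emph{$N$-isotropic} if the sum of $N$ squares is an isotropic
form over it.

\begin{prop}
\label{positive}
Let $n\ge1$.
\begin{itemize}
\item[ 1)] Every positive $f\in\TT_n$ is a sum of $2n$ squares in $k_n$.
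\item[ 2)] The function field of a prime divisor of $\Circ^n$ without real points is
$2n$-isotropic.
\end{itemize}
\end{prop}

\begin{proof}
We begin with the Fej\'er--Riesz factorization in the variable $t=t_n$. Write
$f=P(t)/(1+t^2)^m$, where $P\in\TT_{n-1}[t]$ has degree $2m$. Its leading coefficient
$P_0=f|_{t=\infty}$ is positive, and $P$ has no real roots at any point of $T^{n-1}$.
Hence $P=P_0\,Q\,\overline Q$, where $Q$ is monic and has its roots in the upper
half-plane. The function $\sqrt{P_0}$ and the real and imaginary parts of the
coefficients of $Q$ are analytic on $T^{n-1}$ and algebraic over $k_{n-1}$. They
generate a Nash extension $k'$ of $k_{n-1}$, and $f$ is a sum of two squares in
$k'(t)$. For $n=1$ this proves item 1).

For $n>1$, we apply Corollary \ref{descent} to the form $\langle1,1,-f,-f\rangle$
over $k_n=k_{n-1}(t)$. We obtain
$$
f\,(y_3^2+y_4^2)=y_1^2+y_2^2+c,
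$$
where $y_j\in k_n$ and $c\in\TT_{n-1}$ is positive. The right-hand side is nonzero,
and by induction it is a sum of $n$ norms from $k_n(i)$. Dividing by the norm
$y_3^2+y_4^2$, we find that $f$ is also a sum of $n$ such norms.

To prove item 2), let $c_1,\dots,c_l$ generate the ideal of the divisor, with $c_1$
vanishing to order one along it. For small $\delta>0$, the element
$\delta c_1+\sum c_j^2$ is positive and vanishes to order one. By item 1), it is a sum
of $2n$ squares. If the residue field were not $2n$-isotropic, every nonzero sum of
$2n$ squares would have even valuation.
\end{proof}

\begin{prop}
\label{level}
In the setting of Lemma \ref{approx}, assume that $n\ge1$ and that $B$ is a domain
containing $\TT_n[1/c_0]$. Assume also that there exists a continuous map
$\mu:K\to\RR^e\setminus\{0\}$ with $\mu\circ\Conj=-\mu$. Then the fraction field
$\Lambda$ of $B$ is $(2n+e+1)$-isotropic.
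\end{prop}

\begin{proof}
The functions $i\mu_j/|\mu|$ are equivariant. Approximating them by Lemma
\ref{approx}, we find $s_1,\dots,s_e\in B$ such that $h=-\sum s_j^2$ satisfies
$|h-1|<\frac12$ on $K$.

Let $P(z)$ be the minimal polynomial of $h$ over $k_n$. Its coefficients lie in
$\TT_n[1/c_0]$, and its roots at a point of $T^n$ are values of $h$ on $K$. Using the
principal branch of the square root, set
$$
Q(z)=\frac1{2\pi i}\oint_{|w-1|=3/4}\frac{\sqrt w}{P(w)}\cdot
\frac{P(w)-P(z)}{w-z}\,dw.
$$
This is the Hermite interpolation polynomial of $\sqrt z$ at the roots of $P$. So its
coefficients are real analytic on $T^n$, we have $\deg Q<\deg P$, and
$Q(z)^2\equiv z$ modulo $P$. Since $P$ is separable over $k_n$, the last two
conditions imply that the coefficients of $Q$ are algebraic over $k_n$. They generate
a Nash extension $k'$, and $h=Q(h)^2$ in $\Lambda\otimes_{k_n}k'$.

Corollary \ref{descent}, applied to $\langle1,-h\rangle$, gives $y_1,y_2\in\Lambda$
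and a positive $c\in\TT_n$ such that
$$
y_1^2+\sum_{j=1}^e(s_jy_2)^2+c=0.
$$
By Proposition \ref{positive}, $c$ is a nonzero sum of $2n$ squares in $k_n$.
\end{proof}


\section{Separating functions}


\subsection{A function with prescribed signs}

\begin{prop}
\label{function}
Let $X$, $F$, $d$ and $e$ be as in Theorem \ref{upper}, with $X$ connected. Then there
exists $g\in\RR(X)^*$ with the following properties:
\begin{itemize}
\item[ 1)] $g$ is regular on $X(\RR)$, negative on $F$, and positive on
$X(\RR)\setminus F$.
\item[ 2)] If $D\subset X$ is a prime divisor with $\ord_D(g)\ne0$, then $\RR(D)$ is
$(2d+e-1)$-isotropic.
\end{itemize}
\end{prop}

\begin{proof}
{\em Step 1: A finite map to $(\PP^1)^d$.}
Embed $X$ in a projective space. By $C^1$-approximation, there is an immersion
$(f_1,\dots,f_{d+e})$ of $F$ with $f_j=P_j/Q_j$, where $P_j$ and $Q_j$ are real forms
of an even degree $m\ge d$ and $Q_j>0$ on $X(\RR)$. These conditions are open in the
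coefficients.

Vanishing on an irreducible subvariety of positive dimension imposes at least $m+1$
linear conditions on forms of degree $m$. So the $d$-tuples of forms with infinitely
many common zeros in $X(\CC)$ form a set of codimension at least $m+1>d$. Therefore,
after a general small perturbation of the pairs $(P_j,Q_j)$, any $d$ members, one from
each of the first $d$ pencils, have finitely many common zeros in $X(\CC)$.

Let $X'$ be the closure of the graph of $(f_1,\dots,f_d)$. We obtain a finite morphism
$$
\Phi=(f_1,\dots,f_d):X'\to(\PP^1)^d.
$$
The projection $X'\to X$ is an isomorphism over an open set that contains $X(\RR)$ and
all points of codimension one. Put $n=d-1$, and set
$$
\pi=(f_1,\dots,f_n):X'\to(\PP^1)^n,\qquad K=\Phi^{-1}(T^d)\subset X'(\CC).
$$

\smallskip
{\em Step 2: Construction of $g$.}
The holomorphic map $(f_1,\dots,f_{d+e})$ is an immersion along $F$. So $F$ is covered
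by $\Conj$-invariant open balls in $X'(\CC)$ on which this map is defined and
injective, and which do not meet $X(\RR)\setminus F$. Let $\Omega$ be their union. If
$p\in\Omega$ and all the $f_j(p)$ are real, then $p$ and $\Conj(p)$ have the same
image, and so $p\in F$.

Choose a continuous $\Conj$-invariant function $\chi:X'(\CC)\to[0,1]$ which has
compact support in $\Omega$ and is equal to $1$ on $F$. Define continuous maps on
$X'(\CC)$ by
\begin{align*}
\psi&=1-2\chi+i\chi\im f_{d+e},\\
\mu&=\Bigl(\frac{\im f_d}{1+|f_d|^2},\ \chi\im f_{d+1},\ \dots,\
\chi\im f_{d+e-1}\Bigr)\in\RR^e.
\end{align*}
Then $\psi$ is equivariant and $\mu\circ\Conj=-\mu$. Let
$$
K_0=\{p\in X'(\CC)\ |\ \pi(p)\in T^n,\ \mu(p)=0\}.
$$
This is a compact subset of $K$. It contains $X(\RR)$. It also contains every point
above $T^n$ at which $f_d=\infty$, since such a point is not in $\Omega$.

The function $\psi$ does not vanish on $K_0$. Indeed, at a zero $p\in K_0$ we would
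have $\chi(p)=\frac12$ and all $f_j(p)$ real, which forces $p\in F$ and $\chi(p)=1$.
By Lemma \ref{approx}, we can approximate $\psi$ on $K$ by a regular function $g$ on
the affine variety $\Phi^{-1}(\Circ^d)$. For a close enough approximation, $g$ has no
zeros on $K_0$ and satisfies item 1).

\smallskip
{\em Step 3: The divisor of $g$.}
Let $D\subset X'$ be the strict transform of a prime divisor of $X$ along which $g$ has
nonzero order. If $D$ does not meet $\Phi^{-1}(\Circ^d)$, then $f_j^2=-1$ on $D$ for
some $j\le d$, and $\RR(D)$ is $2$-isotropic.

Otherwise $g$ vanishes on $D\cap\Phi^{-1}(\Circ^d)$, and so $D$ does not meet $K_0$.
The fiber of $\pi|_D$ over a point of $T^n$ is then finite over $\PP^1$ by means of
$f_d$, and its image misses $\infty$. Hence this fiber is finite. There are two cases.

{\em Case 1: $\pi|_D$ is not dominant.} Then all its nonempty fibers are infinite. So
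$\pi(D)$ is a prime divisor that meets $\Circ^n$ and has no real points. By
Proposition \ref{positive}, its function field is $2n$-isotropic, and hence so is
$\RR(D)$.

{\em Case 2: $\pi|_D$ is dominant.} Being proper, $\pi|_D$ is finite over the
complement of a closed subset without real points. The sum of the squares of a set of
equations of this subset in $\Circ^n$ is a positive element $c_0\in\TT_n$, and $D$ is
finite over $\Spec\TT_n[1/c_0]$. Since $D$ does not meet $K_0$, the map $\mu$ has no
zeros at the points of $D$ above $T^n$. By Proposition \ref{level}, the field $\RR(D)$
is $(2n+e+1)$-isotropic, and $2n+e+1=2d+e-1$.
\end{proof}


\subsection{Unramified classes and forms - Proof of Theorem \ref{upper}}

We may assume that $X$ is connected. Let $g$ be given by Proposition \ref{function},
and let $D$ be a prime divisor with $\ord_D(g)\ne0$. Since $2^r\ge2d+e-1$, the Pfister
form $2^r\langle1\rangle$ is isotropic over $\RR(D)$, and hence hyperbolic.

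Therefore all second residues of the form $2^r\langle1,-g\rangle$ vanish. By purity
for local rings \cite{op}, this form defines an element of $W_\nr(X)$. Its signature
is $2^{r+1}\cdot\mathbf 1_F$.

Next, consider the class $\omega^r\cup(g)\in H^{r+1}_G(U,\ZZ(r+1))$, where $U$ is the
locus on which $g$ is invertible. Its values at the real points are given by
$\mathbf 1_F$. By the Gersten resolution \cite[Section 5.1]{bw}, it is unramified as
soon as each of its residues $\pm\ord_D(g)\,\omega^r$ vanishes on a dense open subset
of $D$.

We check this following \cite{benoist}. Since $2^r\langle1\rangle$ is hyperbolic over
$\RR(D)$, the symbol $(-1)^r$ vanishes in $H^r(\RR(D),\FF_2)$ \cite{el}. So, on a
smooth dense open subset $D'\subseteq D$, we have $\omega^r=2\eta$ with
$\eta\in H^r_G(D',\ZZ(r))$. The image $\eta'\in H^r(D',\ZZ)$ of $\eta$ satisfies
$2\eta'=0$. Torsion classes in the integral cohomology of a smooth complex variety
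vanish on a dense open subset \cite[Th\'eor\`eme 3.1]{ctv}, so we may assume that
$\eta'=0$. As $2\eta$ is the transfer of $\eta'$, we conclude that $\omega^r=0$ on
$D'$.
\qed


\subsection{The threshold - Proofs of Theorem \ref{threshold} and Corollary
\ref{integral}}

By Whitney's theorem \cite{whitney}, every manifold of dimension $d\ge2$ immerses in
$\RR^{2d-1}$. Thus Theorem \ref{upper} applies to all components of $X(\RR)$, with
$e=d-1$, whenever
\begin{equation}
\label{bound}
2^r\ge3d-2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{threshold}]
For $d\le4$, conditions 1) and 2) hold by \cite[Theorems 1.3 and 1.6]{bl}. For $d=5$
they hold by Theorem \ref{fivefold}. For $d\ge6$, the inequality (\ref{bound}) is
satisfied by $r=d-2$. Then $\ev_X^{d-1}$, and hence $\oev_X^{d-1}$, is surjective, and
$2^{d-1}$ kills the cokernel of $\sign_X$. So both conditions fail.
\end{proof}

\begin{proof}[Proof of Corollary \ref{integral}]
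For $d\ge5$, the inequality (\ref{bound}) is satisfied by $r=d-1$. For $d=4$, we apply
Theorem \ref{upper} with $e=1$ and $r=3$.
\end{proof}

\begin{rmk}
{\rm Every closed surface immerses in $\RR^3$, and $\RR^3\times T^2$ embeds in $\RR^5$.
So Corollary \ref{integral} applies to the product of any smooth projective real
surface and a real abelian surface.}
\end{rmk}


\end{document}
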